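\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Wong--Zakai type convergence:\\ a necessary and sufficient condition on the coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study stochastic differential equations in a Hilbert space driven by semimartingales that are not uniformly tight, in the framework of Kurtz--Protter and Ganguly. The limit theorems in this framework assume that the coefficient $f$ has two derivatives. We find the exact regularity required. The Wong--Zakai correction is valid for all admissible drivers and drifts if and only if $f$ is continuously differentiable in the directions of its own range and little-H\"older of order $1/2$ in the other directions. For nondegenerate $f$ this means $f\in C^1$, and for scalar $f$ it means $f^2\in C^1$. Examples include power coefficients and Nemytskii operators.
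\end{abstract}

\section{Introduction}

Equations driven by white noise usually arise as limits of equations driven by something else, such as a smooth process with short memory, a Markov chain or a discretization. One therefore wants to know when convergence of the drivers $U_n$ carries over to solutions of $dX_n=f(X_{n-})\,dU_n$. If $\{U_n\}$ is uniformly tight (UT), continuity of $f$ is enough for limit points to solve the limiting It\^o equation. See \cite{JMP,KP91} for finite dimensions and \cite{KP96} for infinite dimensions.

The polygonal approximations of a Brownian motion $W$ are not UT. Wong and Zakai \cite{WZ} found that they lead instead to
\[dX=f(X)\,dW+\tfrac12f'(X)f(X)\,dt .\]
This was extended to several dimensions in \cite{SV}, to continuous semimartingales in \cite{NY}, and to Hilbert spaces in \cite{Tw}. Kurtz and Protter gave a general form of the correction by splitting $U_n$ into a UT part $Y_n$ and a small part $Z_n$. Ganguly carried their theorem over to Hilbert spaces $\HH$ (for the noise) and $\KK$ (for the solution). Remark \ref{compare} gives the details of the following statement.

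\begin{theorem}[{\cite[Theorem 5.10]{KP91}, \cite[Theorems 5.1 and 5.4]{G}}]\label{old}
Let $f$ be a $C^2$ map from $\KK$ to the Hilbert--Schmidt operators from $\HH$ to $\KK$, and put $G(x)(h,u)=\big(Df(x)[f(x)u]\big)h$. Let
\[U_n=Y_n+Z_n,\qquad H_n=\int Z_{n-}\ot dZ_n,\qquad K_n=[Y_n,Z_n]^\ot .\]
Suppose that $\{Y_n\}$ and $\{H_n\}$ are UT, that the quadratic variations of $Y_n$ and $Z_n$ are tight, and that $(X_n(0),Y_n,Z_n,H_n,K_n)\Rightarrow(X(0),Y,0,H,K)$. Under further boundedness, uniform continuity and compactness conditions on the coefficients, $\{X_n\}$ is relatively compact and its limit points satisfy
\[dX=f(X_-)\,dY+G(X_-)\,d(H^*-K^*).\]
\end{theorem}

Rough path theory has since covered other classes of drivers \cite{KM,FZ,CF,GNS}, but it also needs more than one derivative. Continuity of the solution map uses $f\in\mathrm{Lip}^\gamma$ with $\gamma>2$, and the compactness arguments of \cite{Da,Ba} use $\gamma>1$. Rougher coefficients have been studied in special Brownian settings: one-dimensional symmetric equations in \cite{Ma}, and nondegenerate equations whose coefficients are smoothed together with the noise in \cite{LRS,GL}. For the general drivers of Theorem \ref{old} we know of no result that reaches $C^1$, even in finite dimensions, and of no necessary condition.

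Our aim is to determine the coefficients for which the correction is valid. We add a drift $V_n$ of finite variation and consider
\begin{equation}\label{sde}
X_n(t)=X_n(0)+V_n(t)+\int_0^tf(X_n(s-))\,d(Y_n+Z_n)(s).
\end{equation}
The answer is the following condition: for every $x_0\in\KK$,
\begin{equation}\tag{W}\label{W}
\big\|f(x+f(x)u+w)-f(x)-G(x_0)(\cdot,u)\big\|=o\big(|u|+|w|^{1/2}\big)\quad\text{as }(x,u,w)\to(x_0,0,0).
\end{equation}
Every $C^1$ map satisfies \eqref{W}, as do some maps that are neither differentiable nor Lipschitz. We prove three results.
\begin{itemize}
\item In any dimension, \eqref{W} is necessary and sufficient for \eqref{sde} to agree asymptotically with the corrected equation (Theorem \ref{main}).
\item Under \eqref{W}, the conclusion of Theorem \ref{old} holds for solutions that satisfy the compact containment condition. If $\dim\KK<\infty$, \eqref{W} is also necessary for this (Theorem \ref{limit}).
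\item Compact containment holds under the hypotheses used in \cite{G}, and also for Lipschitz $f$ and $G$ without any compactness when $Z_n\to0$ in norm (Theorem \ref{compact}).
\end{itemize}
Necessity refers to the whole class of drivers and drifts. One particular approximation may need less.

The proof of Theorem \ref{old} applies It\^o's formula to $f(X_n)$, which is impossible under \eqref{W}. We instead freeze the coefficient along a random partition whose local scale is $|Z_n|$, and bound the quadratic variation along this partition in an anisotropic gauge. Several ingredients are borrowed. Level-crossing partitions go back to Bichteler and Karandikar \cite{Bi,Ka}. Counting $X(t)-X(s)-f(X(s))(U(t)-U(s))$ as a second-order quantity is standard in rough path theory \cite{Da,Gu}. The gauge is Kor\'anyi's, and \eqref{W} resembles horizontal differentiability on stratified groups \cite{FS}. The logarithmic form of Gronwall's lemma is in the spirit of \cite{CD}.

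Section \ref{s2} fixes notation. Section \ref{s3} treats uniform tightness and recalls the limit theorem for stochastic integrals. Section \ref{s4} contains the lemmas on which the proofs rest. The main theorems are in Section \ref{s5}, which closes with examples. Two short arguments are deferred to the Appendix.

\section{Hilbert space-valued semimartingales}\label{s2}

\subsection{Spaces of coefficients}
Throughout, $\HH$ and $\KK$ are separable real Hilbert spaces with norms $|\cdot|$. Let $\cL$ be the space of bounded linear maps $\HH\to\KK$ and $\cB$ the space of bounded bilinear maps $\HH\times\HH\to\KK$, each with its operator norm $\|\cdot\|$. A map $B\in\cB$ acts on nuclear tensors, with the same norm, by $B(h\ot u)=B(h,u)$. Transposition of tensors is written $(h\ot u)^*=u\ot h$.

Fix orthonormal bases, and let $P_m$ be the projection onto the first $m$ coordinates in either space. Put $\Pi_mA=P_mAP_m$ for $A\in\cL$ and $\Pi_mB=P_mB(P_m\cdot,P_m\cdot)$ for $B\in\cB$. Let $\cL_0\subset\cL$ and $\cB_0\subset\cB$ be the closed subspaces on which $\Pi_m$ converges pointwise to the identity. This convergence is uniform on compact sets. The space $\cL_0$ consists of the compact operators, and both spaces contain the Hilbert--Schmidt maps.

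\subsection{Stochastic integrals}
Filtrations satisfy the usual conditions and may depend on $n$. Semimartingales are c\`adl\`ag, and we refer to \cite{Me} for their calculus. We write $B\cdot S=\int B\,dS$, and $\Var_t$ for total variation on $[0,t]$. The scalar quadratic variation satisfies
\begin{equation}\label{square}
|S|^2=|S(0)|^2+2\int\ip{S_-}{dS}+[S,S],\qquad d[B\cdot S,B\cdot S]\le\|B\|^2\,d[S,S].
\end{equation}
The integral $\int Z_-\ot dU$ is a semimartingale in the Hilbert--Schmidt tensor product. The tensor covariation $[Z,U]^\ot$ has variation at most $[Z,Z]+[U,U]$ in the nuclear norm. For $B\in\cB$,
\begin{equation}\label{parts}
B(Z,U)\Big|_0^t=\int_0^tB(Z_-,dU)+\int_0^tB(dZ,U_-)+B[Z,U]^\ot_t ;
\end{equation}
see Appendix \ref{a1}.

Given $Y_n$ and $Z_n$, define $U_n,H_n,K_n$ as in Theorem \ref{old}. The correction will be driven by
\[\Gamma_n=-\int Z_{n-}\ot dU_n-[Z_n,U_n]^\ot .\]
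For a locally bounded predictable $\cB$-valued process $B$ we set
\[\int B\,d\Gamma_n=-\int B(Z_{n-},dU_n)-\int B\,d[Z_n,U_n]^\ot .\]
We abbreviate $S_n=(Y_n,\Gamma_n)$ and $F=(f,G)$. For $B=(B',B'')$ with values in $\cL\times\cB$ we write $B\cdot S_n=\int B'\,dY_n+\int B''\,d\Gamma_n$.

\section{Uniform tightness and weak convergence}\label{s3}

The symbol $O_P(1)$ denotes a tight family of random variables. Tightness is uniform in $n$ and in the integrands and stopping times involved, while the time horizon $T$ is fixed. We write \emph{ucp} for uniform convergence on compact time intervals in probability.

\begin{definition}
A family of Hilbert space-valued semimartingales $S$ is \emph{UT} if, for every $T$,
\[\sup_{t\le T}\Big|\int_0^t\ip{a}{dS}\Big|=O_P(1)\]
as $a$ ranges over predictable processes with $|a|\le1$. The family is \emph{UT$^+$} if also $[S,S]_T=O_P(1)$ for every $T$.
\end{definition}

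Restricting to elementary integrands gives the same notion. A single semimartingale is UT$^+$. So is a family with tight total variations, and so is the sum of two UT$^+$ families.

For $\alpha>0$, the \emph{$\alpha$-oscillation times} of $S$ are $\theta_0=0$ and $\theta_{k+1}=\inf\{t>\theta_k:|S(t)-S(\theta_k)|\ge\alpha\}$.

\begin{lemma}\label{ut}
Let $\{S\}$ be UT$^+$.

(a) Let $B$ range over predictable operator-valued processes with $\sup_{t\le T}\|B(t)\|=O_P(1)$ for every $T$. Then $\{B\cdot S\}$ is UT$^+$ and $\sup_{t\le T}|B\cdot S(t)|=O_P(1)$.

(b) For fixed $\alpha$, the number of $\alpha$-oscillation times in $[0,T]$ is $O_P(1)$.
\end{lemma}

\begin{proof}
(a) By truncation and scaling, assume $\|B\|\le1$. Put $I=B\cdot S$. The first assertion follows from $\ip{a}{dI}=\ip{B^*a}{dS}$ and $[I,I]\le[S,S]$. Stop $I$ when $|I|$ first reaches $R$. If this happens by time $T$, then \eqref{square} gives $R^2\le2R\,O_P(1)+[S,S]_T$, where $O_P(1)$ is uniform in $R$. The probability of this event tends to zero uniformly as $R\to\infty$.

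(b) Let $a=S_--S(\theta_k)$ on $(\theta_k,\theta_{k+1}]$, so that $|a|\le\alpha$. By \eqref{square},
\[\sum_k|S(\theta_{k+1}\wedge T)-S(\theta_k\wedge T)|^2=2\int_0^T\ip{a}{dS}+[S,S]_T=O_P(1).\]
Each completed step contributes at least $\alpha^2$.
\end{proof}

From now on, $f:\KK\to\cL$ and $G:\KK\to\cB$ are continuous.

\begin{definition}
Let $Y_n,Z_n$ be $\HH$-valued semimartingales, and let $V_n$ be an adapted c\`adl\`ag $\KK$-valued process with $V_n(0)=0$. The sequence $(Y_n,Z_n,V_n)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\{Y_n\}$ and $\{H_n\}$ are UT.
\item[(A2)] $|Z_n(0)|$, $[Y_n,Y_n]_T$, $[Z_n,Z_n]_T$ and $\Var_T(V_n)$ are tight for every $T$.
\item[(A3)] Either $|Z_n|\to0$ ucp, or else $F$ takes values in $\cL_0\times\cB_0$ and $\ip{Z_n}{h}\to0$ ucp for every $h\in\HH$.
\end{enumerate}
\end{definition}

A sequence of processes is \emph{compactly contained} if for all $T,\e>0$ there is a compact set in which each process stays during $[0,T]$ with probability at least $1-\e$. We use a standard approximation principle for c\`adl\`ag processes (see \cite[Chapter 3]{EK}). Suppose that for all $T,\e>0$ there is a compactly contained sequence $\{X_n'\}$ with
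\[\limsup_nP\Big(\sup_{t\le T}|X_n(t)-X'_n(t)|>\e\Big)\le\e .\]
Then $\{X_n\}$ is compactly contained. The same principle holds for tightness in the Skorokhod space.

\begin{lemma}\label{adm}
Let $(Y_n,Z_n,V_n)$ be admissible, and let $B$, $B_n$ denote predictable processes in $\cL\times\cB$.

(a) $\sup_{t\le T}|Z_n(t)|=O_P(1)$, and $\{|Z_{n-}|\cdot Z_n\}$ is UT$^+$.

(b) The family $\{B\cdot S_n:\|B\|\le1,\ n\ge1\}$ is UT$^+$.

(c) If $\{B_n\}$ is compactly contained in $\cL_0\times\cB_0$, then $\{B_n\cdot S_n\}$ is compactly contained in $\KK$.

(d) Fix $M$. If $I=B\cdot S_n$ and $\|B\|\le M(\delta+|I_-|)$ for a constant $\delta>0$, then $\sup_{t\le T}|I(t)|=\delta\,O_P(1)$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
(a) Let $z=Z_{n-}/|Z_{n-}|$, with $0/0=0$. Then $|Z_{n-}|\ip{a}{dZ_n}=\ip{z\ot a}{dH_n}$, so $\{|Z_{n-}|\cdot Z_n\}$ is UT. Taking $a=z$ and using \eqref{square} bounds $\sup|Z_n|$. The quadratic variation of $|Z_{n-}|\cdot Z_n$ is at most $\sup|Z_n|^2\,[Z_n,Z_n]$.

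(b) Write $B''(Z_{n-},dU_n)=B''(Z_{n-},dY_n)+B''(z,|Z_{n-}|\,dZ_n)$ and apply (a) and Lemma \ref{ut}(a). The integral against $[Z_n,U_n]^\ot$ has tight total variation.

(c) Outside an event of small probability, $\|B_n-\Pi_mB_n\|\le\beta$ on $[0,T]$ for large $m$. There $B_n\cdot S_n$ is within $\beta\,O_P(1)$ of $(\Pi_mB_n)\cdot S_n$. The latter is bounded in probability and lies in a fixed finite-dimensional space.

(d) By (b), the processes $J=\big(B/(\delta+|I_-|)\big)\cdot S_n$ form a UT$^+$ family, and $dI=(\delta+|I_-|)\,dJ$. Let $q=\delta^2+|I|^2$. By It\^o's formula and concavity of the logarithm,
\[\log\frac q{\delta^2}\le\int\frac{dq}{q_-}=\int\frac{2(\delta+|I_-|)}{q_-}\ip{I_-}{dJ}+\int\frac{(\delta+|I_-|)^2}{q_-}\,d[J,J].\]
The two integrands are bounded by $4$ and $2$, so the right side is $O_P(1)$ uniformly on $[0,T]$.
\end{proof}

As in \cite{KP96,G}, convergence in distribution of a vector containing $Y_n,Z_n,H_n,K_n$ or $\Gamma_n$ means joint Skorokhod convergence after these entries are replaced by any finite number of their coordinates. The limits may be cylindrical. In view of Lemma \ref{adm}(b), the limit theorem for stochastic integrals takes the following form.

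\begin{theorem}[{\cite[Theorem 4.2]{KP96}; see \cite[Theorem 3.4]{G}}]\label{KP}
Let the drivers be admissible, and let $B_n$ be adapted c\`adl\`ag processes in $\cL_0\times\cB_0$. Suppose $(B_n,S_n)\Rightarrow(B,S)$. Then, for a suitable filtration, $B$ is adapted, $S$ is a standard semimartingale in the sense of \cite{KP96}, and
\[(B_n,S_n,B_{n-}\cdot S_n)\Rightarrow(B,S,B_-\cdot S).\]
\end{theorem}

Other adapted processes that converge jointly with $(B_n,S_n)$ can be carried along as extra components of the integrand.

\section{Preparatory lemmas}\label{s4}

\subsection{Regular sets}
Taking $x=x_0$ and $w=0$ in \eqref{W} shows that $G$ is determined by $f$:
\begin{equation}\label{dir}
G(x)(h,u)=\frac d{dt}\Big|_{t=0}f\big(x+tf(x)u\big)h .
\end{equation}
For $x,y\in\KK$ and $u\in\HH$ define
\[\rho(x,y,u)=\big(|u|^4+|y-x-f(x)u|^2\big)^{1/4}.\]

\begin{definition}
Fix an admissible sequence. A closed set $C\subset\KK$ is \emph{regular} if the following hold.
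\begin{enumerate}
\item[(R1)] $\|f\|$ and $\|G\|$ are bounded on $C$, say by $L$.
\item[(R2)] For every $\e>0$ there is $\eta\in(0,1]$ such that, whenever $x,y\in C$ and $\rho(x,y,u)\le\eta$,
\[\|f(y)-f(x)-G(x)(\cdot,u)\|\le\e\rho(x,y,u),\qquad\|G(y)-G(x)\|\le\e .\]
\item[(R3)] For every $T$, the variable $\zeta_n=\sup_{t\le T,\,x\in C}\big(|f(x)Z_n(t)|+\|G(x)(Z_n(t),\cdot)\|\big)$ tends to zero in probability.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reg}
(a) Given (R1), condition (R3) holds if $|Z_n|\to0$ ucp or if $F(C)$ is relatively compact.

(b) Under \eqref{W}, every compact set is regular.

(c) If $f$ is locally Lipschitz and \eqref{dir} holds, then \eqref{W} holds. In particular, \eqref{W} holds for every $f\in C^1$.

(d) Suppose that \eqref{dir} holds and that, on bounded sets, $f$ is Lipschitz and $G$ is uniformly continuous. Then closed balls satisfy (R1) and (R2).
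\end{lemma}

\begin{proof}
(a) The first case is clear. Under the second alternative of (A3), use
\[|f(x)Z_n|\le\|f(x)-\Pi_mf(x)\|\,|Z_n|+L|P_mZ_n|,\]
the analogous bound for $G$, and Lemma \ref{adm}(a).

(b) If (R2) failed, there would be violating triples $(x_j,y_j,u_j)$ with $\rho\to0$ and, along a subsequence, $x_j\to x_0$. This contradicts \eqref{W} or the continuity of $G$. Condition (R3) follows from (a).

(c) For small $u$, solve $\xi'=f(\xi)u$ with $\xi(0)=x$ on $[0,1]$. Then $\xi(1)=x+f(x)u+O(|u|^2)$. We have $\xi(t+s)=\xi(t)+sf(\xi(t))u+o(s)$, and $f$ is Lipschitz near $x_0$. Hence $t\mapsto f(\xi(t))h$ has derivative $G(\xi(t))(h,u)$. The left side of \eqref{W} is therefore at most
\[|u|\sup_{t\le1}\|G(\xi(t))-G(x_0)\|+O(|u|^2+|w|).\]

(d) A uniformly continuous map on a ball is bounded, which gives (R1). The last estimate, with $x_0=x$, is uniform over a ball and gives (R2).
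\end{proof}

\subsection{A partition adapted to the size of $Z_n$}

\begin{lemma}\label{norm}
Let $e=e(0)+N+A$ take values in a Hilbert space, where $N$ is a semimartingale and $A$ is adapted, c\`adl\`ag and of finite variation. Suppose $|e|$ is bounded below by a positive constant. Then
\[|e(t)|\le|e(0)|+\int_0^t\frac{\ip{e_-}{dN}}{|e_-|}+\int_0^t\frac{d[N,N]}{2|e_-|}+\Var_t(A).\]
\end{lemma}

\begin{proof}
For vectors $e\ne0$, $g$ and $v$,
\[|e+g+v|\le\frac{|e|^2+|e+g|^2}{2|e|}+|v|=|e|+\frac{\ip eg}{|e|}+\frac{|g|^2}{2|e|}+|v|.\]
Apply this to the increments of $N$ and $A$ along a partition of $[0,t]$, sum, and let the mesh tend to zero.
\end{proof}

Fix an admissible sequence, adapted c\`adl\`ag solutions $X_n$ of \eqref{sde}, a regular set $C$ and a horizon $T$. Let $\e\in(0,1]$ and take $\eta$ from (R2).

Each $Z_n$ is a semimartingale, so we can choose $\delta_n\in(0,1]$ with
\[P\Big(\delta_n\sup_{t\le T}\Big|\int_0^t\ip a{dZ_n}\Big|>1\Big)\le\frac1n\qquad\text{for all predictable $a$ with }|a|\le1.\]
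Then $\{\delta_nZ_n\}$ is UT$^+$ on $[0,T]$. We now drop the index $n$ and put
\[\sigma=T\wedge\inf\{t:X(t)\notin C\},\qquad r(t)=\min\{\eta,\ |Z(t)|+\delta\}.\]
Write $B\,dZ=\frac{B}{|Z_-|+\delta}\,(|Z_-|\,dZ+\delta\,dZ)$ and use Lemmas \ref{ut}(a) and \ref{adm}(a). Since $r\le1$, we obtain, for predictable operator-valued $B$,
\begin{equation}\label{small}
\|B\|\le r_-\quad\Longrightarrow\quad\sup_{t\le T}\big(|B\cdot Z(t)|+|B\cdot U(t)|\big)=O_P(1).
\end{equation}
Here and below, $O_P(1)$ is also uniform in $\e$ and $\eta$.

Let $\tau_0=0$, and define recursively, for $t\ge\tau_k$,
\begin{gather*}
u_k(t)=U(t)-U(\tau_k),\qquad\rho_k(t)=\rho\big(X(\tau_k),X(t),u_k(t)\big),\\
\tau_{k+1}=\sigma\wedge\inf\{t>\tau_k:\rho_k(t)\ge r(t)\}.
\end{gather*}
The paths are c\`adl\`ag and $r\ge\min(\eta,\delta)>0$. Hence the stopping times $\tau_k$ increase strictly until they reach $\sigma$, which takes finitely many steps. By construction and right continuity,
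\begin{equation}\label{two}
\rho_k(s-)\le r(s-)\ \text{ for }s\in(\tau_k,\tau_{k+1}],\qquad\rho_k(\tau_{k+1})\ge r(\tau_{k+1})\ \text{ if }\tau_{k+1}<\sigma .
\end{equation}
The next lemma is the key estimate.

\begin{lemma}\label{energy}
$\displaystyle Q:=\sum_{k:\,\tau_k<\sigma}\rho_k(\tau_{k+1})^2=O_P(1)$.
\end{lemma}

\begin{proof}
On $[\tau_k,\tau_{k+1}]$ consider the process in $\R\times\R\times\KK$ given by
\[e_k(t)=\big(2^{-k},\ |u_k(t)|^2,\ X(t)-X(\tau_k)-f(X(\tau_k))u_k(t)\big),\]
and extend it by constants outside this interval. It starts with norm $2^{-k}$, and $|e_k|\ge\max(2^{-k},\rho_k^2)$ on the interval. By \eqref{square} and \eqref{sde}, on $(\tau_k,\tau_{k+1}]$ we have $de_k=B\,dU+(0,d[U,U],dV)$, where
\[B(s)h=\Big(0,\ 2\ip{u_k(s-)}{h},\ \big(f(X(s-))-f(X(\tau_k))\big)h\Big).\]
Both $X(\tau_k)$ and $X(s-)$ lie in $C$, and $\rho_k(s-)\le\eta$. Conditions (R1) and (R2) therefore give $\|B(s)\|\le c\,\rho_k(s-)$ with $c=L+3$. Consequently
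\[\|B(s)\|\le c\,r(s-),\qquad\|B(s)\|^2\le c^2|e_k(s-)|.\]
Apply Lemma \ref{norm} to each $e_k$ and sum over $k$. With $a=B^*e_{k-}/|e_{k-}|$ on $(\tau_k,\tau_{k+1}]$, we get
\[Q\le2+\int_0^\sigma\ip a{dU}+\Big(1+\frac{c^2}2\Big)[U,U]_T+\Var_T(V).\]
Since $|a|\le c\,r_-$, the integral is $O_P(1)$ by \eqref{small}. The other terms are $O_P(1)$ by (A2).
\end{proof}

Define the error made by the correction formula as
\[E_n(t)=\int_0^tf(X_n(s-))\,dZ_n(s)-\int_0^tG(X_n(s-))\,d\Gamma_n(s).\]
Equation \eqref{sde} then reads
\begin{equation}\label{corr}
X_n=X_n(0)+V_n+E_n+F(X_{n-})\cdot S_n .
\end{equation}

\begin{lemma}\label{error}
If $C$ is regular, then $\sup_{t\le\sigma}|E_n(t)|\to0$ in probability.
\end{lemma}

\begin{proof}
Put $G_k=G(X(\tau_k))$ and
\[R_k(s)=f(X(s))-f(X(\tau_k))-G_k(\cdot,u_k(s)).\]
Let $\tau_k<t\le\tau_{k+1}$. Since $u_k(\tau_k)=0$, formula \eqref{parts} and the definition of $\Gamma$ give
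\[\int_{\tau_k}^tG_k(dZ,u_{k-})=G_k(Z(t),u_k(t))+\int_{\tau_k}^tG_k\,d\Gamma .\]
Substitute $f(X_-)=f(X(\tau_k))+G_k(\cdot,u_{k-})+R_{k-}$ in the integral against $Z$. This yields
\[\int_{\tau_k}^tf(X_-)\,dZ=f(X)Z\Big|_{\tau_k}^t+\int_{\tau_k}^tG_k\,d\Gamma+\int_{\tau_k}^tR_{k-}\,dZ-R_k(t)Z(t).\]
Let $\hat G=G_k$ and $\hat R=R_{k-}$ on $(\tau_k,\tau_{k+1}]$, with both zero after $\sigma$. Summing over $k$ gives, for $t<\sigma$, the exact identity
\begin{equation}\label{ident}
E(t)=f(X)Z\Big|_0^t+\int_0^t(\hat G-G(X_-))\,d\Gamma+\int_0^t\hat R\,dZ-\sum_{k:\,\tau_k<t}R_k(\tau_{k+1}\wedge t)\,Z(\tau_{k+1}\wedge t).
\end{equation}

The first term is at most $2\zeta$ in norm. By (R2) and \eqref{two}, on $(0,\sigma]$ we have $\|\hat G-G(X_-)\|\le\e$ and $\|\hat R\|\le\e r_-$. By Lemma \ref{adm}(b) and \eqref{small}, both integrals are $\e\,O_P(1)$, uniformly in $t$.

For the sum, note that
\begin{equation}\label{crude}
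|R_k(s)Z(s)|\le\zeta\,(2+\rho_k(s)),\qquad\tau_k\le s<\sigma .
\end{equation}
At most one term has $t<\tau_{k+1}$. For that term $\rho_k(t)<1$, so it is at most $3\zeta$. For each other term write $\bar\rho_k=\rho_k(\tau_{k+1})$. There are two cases.
\begin{itemize}
\item If $\bar\rho_k<\eta$, then \eqref{two} gives $r(\tau_{k+1})<\eta$, and so $|Z(\tau_{k+1})|\le r(\tau_{k+1})\le\bar\rho_k$. By (R2) the term is at most $\e\bar\rho_k^2$.
\item If $\bar\rho_k\ge\eta$, then by \eqref{crude} the term is at most $3\zeta\bar\rho_k^2/\eta^2$.
\end{itemize}
The sum in \eqref{ident} is thus at most $3\zeta+(\e+3\zeta/\eta^2)Q$.

It remains to treat the time $\sigma$ itself, when $\sigma>0$. Since $\Delta\Gamma=-Z\ot\Delta U$,
\[\Delta E(\sigma)=f(X(\sigma-))\Delta Z(\sigma)+G(X(\sigma-))\big(Z(\sigma),\Delta U(\sigma)\big).\]
Because $X(\sigma-)\in C$, this is at most $\zeta(2+[U,U]_T^{1/2})$ in norm. With Lemma \ref{energy} we conclude that
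\[\sup_{t\le\sigma}|E_n(t)|\le(\e+\zeta_n/\eta^2)\,O_P(1).\]
Let $n\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{Loops}\label{loops}
The converse uses only deterministic drivers. Fix $x_0\in\KK$ and write $G_0=G(x_0)$.

A \emph{loop} of length $m\in\{2,3\}$ consists of points $x_1,\dots,x_m\in\KK$, with $x_{m+1}=x_1$, and vectors $a_1,\dots,a_m\in\HH$ with $\sum a_i=0$. Put
\[w_i=x_{i+1}-x_i-f(x_i)a_i,\qquad\gamma=\sum_{j<i}a_i\ot a_j .\]
The \emph{cost} and the \emph{defect} of the loop are
\[c=\sum_i\big(|a_i|^2+|w_i|\big),\qquad d=\sum_if(x_i)a_i-G_0\gamma .\]
A sequence of loops \emph{shrinks to $x_0$} if all $x_i\to x_0$ and all $a_i\to0$. In that case $c\to0$. If $c=0$, then $d=0$.

\begin{lemma}\label{loop}
Suppose that $d=o(c)$ for every sequence of loops shrinking to $x_0$. Then \eqref{W} holds at $x_0$.
\end{lemma}

\begin{proof}
Take a sequence $(x,u,w)\to(x_0,0,0)$ with $\lambda=|u|+|w|^{1/2}>0$, and any sequence of unit vectors $h$. Put
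\[v=\lambda h,\qquad p=u+v,\qquad y=x+f(x)u+w,\qquad z=x+f(x)p,\]
and let $b=(f(z)-f(x))p$ and $g=(f(y)-f(x))v$.

First use the loop with points $x,z$ and vectors $p,-p$. Here $w_1=0$, $w_2=b$ and $\gamma=-p\ot p$. The hypothesis gives $b-G_0(p,p)=o(|p|^2+|b|)$. Hence $b=O(\lambda^2)$, and then $b-G_0(p,p)=o(\lambda^2)$.

Next use the loop with points $x,y,z$ and vectors $u,v,-p$. Now $w_1=w$, $w_2=-w-g$, $w_3=b$ and $\gamma=v\ot u-p\ot p$. Therefore $c=O(\lambda^2+|g|)$ and
\[d=\big(g-G_0(v,u)\big)-\big(b-G_0(p,p)\big).\]
It follows that $g-G_0(v,u)=o(\lambda^2+|g|)$. Hence $g=O(\lambda^2)$, and then $g-G_0(v,u)=o(\lambda^2)$. Dividing by $\lambda$ gives
\[(f(y)-f(x))h-G_0(h,u)=o(\lambda).\]
The unit vectors were arbitrary, so this is \eqref{W}.
\end{proof}

\section{Wong--Zakai type limits}\label{s5}

A solution of \eqref{sde} is any adapted c\`adl\`ag process that satisfies it. Uniqueness is not assumed. The first theorem requires no convergence of $Y_n$ or $\Gamma_n$, and it allows coefficients that are merely bounded operators.

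\begin{theorem}\label{main}
Let $f:\KK\to\cL$ and $G:\KK\to\cB$ be continuous. The following are equivalent.

(i) Condition \eqref{W} holds at every point of $\KK$.

(ii) For every admissible sequence and every compactly contained sequence of solutions of \eqref{sde},
\[X_n-X_n(0)-V_n-\int f(X_{n-})\,dY_n-\int G(X_{n-})\,d\Gamma_n\longrightarrow0\qquad\text{ucp}.\]
\end{theorem}

\begin{proof}
By \eqref{corr}, the process in (ii) is $E_n$. So (i) implies (ii) by Lemmas \ref{reg}(b) and \ref{error}.

Assume (ii), and take a sequence of loops shrinking to $x_0$ with $c>0$. For the $n$th loop put $N=\lceil1/c\rceil$, so that $Nc\to1$. Let $Y_n=0$. Let $(Z_n,V_n)$ be the step function that starts at zero and jumps at the times $j/(mN)$, $j\ge1$, by $(a_1,w_1),\dots,(a_m,w_m)$ in cyclic order. The solution started at $x_1$ runs through $x_1,\dots,x_m$ exactly $N$ times per unit time.

Thus $X_n\to x_0$ and $Z_n\to0$ uniformly. The points of all the loops, together with $x_0$, form a compact set. During one cycle, the variations of $V_n$ and $[Z_n,Z_n]$, and the nuclear variations of $H_n$ and $\Gamma_n$, are each at most $3c$. So the sequence is admissible.

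The increment of $\Gamma_n$ over a cycle is $-\sum_{j\le i}a_j\ot a_i$. This equals $\gamma$ because $\sum a_i=0$. By continuity of $G$,
\[E_n(1)=N\sum_if(x_i)a_i-NG_0\gamma+o(1)=Nd+o(1).\]
Now (ii) gives $Nd\to0$, that is, $d=o(c)$. Lemma \ref{loop} gives (i).
\end{proof}

\begin{theorem}\label{limit}
Let $f:\KK\to\cL_0$ and $G:\KK\to\cB_0$ be continuous and satisfy \eqref{W}. Let $(Y_n,Z_n,V_n)$ be admissible, and suppose that
\[A_n=(X_n(0),V_n,Y_n,\Gamma_n)\Rightarrow A=(X(0),V,Y,\Gamma).\]
If the solutions $X_n$ of \eqref{sde} are compactly contained, then $\{(A_n,X_n)\}$ is relatively compact, and every limit point $(A,X)$ satisfies
\begin{equation}\label{lim}
X(t)=X(0)+V(t)+\int_0^tf(X(s-))\,dY(s)+\int_0^tG(X(s-))\,d\Gamma(s).
\end{equation}
Conversely, let $\dim\KK<\infty$, and suppose that this conclusion holds for all such sequences, for a given continuous pair $f:\KK\to\cL_0$, $G:\KK\to\cB_0$. Then $(f,G)$ satisfies \eqref{W}.
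\end{theorem}

\begin{remark}\label{compare}
We compare this with \cite{G}, using the numbering of its arXiv version. There $V_n=0$. Tightness of $[Y_n,Y_n]_t$ is not listed as a separate hypothesis, but it is used in the proofs. Integration by parts gives
\[\Gamma_n=H_n^*-K_n^*-\int Z_{n-}\ot dY_n-Z_n\ot Z_n+Z_n(0)\ot Z_n(0).\]
Every coordinate of the last three terms tends to zero ucp. So the convergence assumed in Theorem \ref{old} implies ours, with $\Gamma=H^*-K^*$. The statements in \cite{G} have $K$ in place of $K^*$, but the term that arises in the proofs there is $[Z_n,Y_n]^\ot=K_n^*$.

The coefficients in \cite{G} are $C^2$ and Hilbert--Schmidt, so they satisfy our hypotheses by Lemma \ref{reg}(c). A convergent subsequence is compactly contained. Hence Theorem \ref{limit} contains the identification of limit points in \cite{G}.

Relative compactness is deduced in \cite{G} from \cite[Theorems 7.5 and 7.6]{KP96}. These require $F$ to be bounded and, if $\dim\KK=\infty$, to map bounded sets into compact sets. Since \cite{G} also assumes in that case that $D^2f$ is uniformly continuous on bounded sets, these situations fall under cases (i) and (ii) of Theorem \ref{compact} below.
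\end{remark}

\begin{remark}\label{nondeg}
Suppose that $f(x_0)$ is surjective. Near $x_0$, $f(x)$ has the continuous right inverse $J(x)=f(x)^*(f(x)f(x)^*)^{-1}$. Taking $u=J(x)v$ and $w=0$ in \eqref{W} shows that $f$ is $C^1$ near $x_0$, with $Df(x)v=G(x)(\cdot,J(x)v)$.

At such points the drift is not needed for the converse statements. The jump $w_i$ of $V_n$ can be replaced by the jump $J(x_i)w_i$ of $Y_n$. This leaves $X_n$ unchanged, gives $Y_n$ bounded variation, and alters $\Gamma_n$ by $o(1)$ in variation. So for everywhere surjective $f$, the exact condition is $f\in C^1$, with or without a drift.
\end{remark}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{main}, $E_n\to0$ ucp.

\emph{Tightness.} Fix $T$ and $\e>0$. Choose a compact set $C$ in which $X_n$ stays during $[0,T]$ with probability at least $1-\e$. Let $\sigma$ be the minimum of $T$ and the exit time from $C$. Given $\beta>0$, choose $\alpha>0$ and $m$ such that
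\[\|F(x)-\Pi_mF(x')\|\le\beta\qquad\text{for }x,x'\in C\text{ with }|x-x'|\le2\alpha .\]
Put $I_n=(1_{(0,\sigma]}F(X_{n-}))\cdot S_n$. The family $\{V_n+I_n\}$ is UT$^+$. Let $\theta_k$ be its $\alpha$-oscillation times. By Lemma \ref{ut}(b), the number $\nu_n$ of them in $[0,T]$ is tight. Let $\hat X_n=X_n(\theta_k)$ on $(\theta_k,\theta_{k+1}]$, and put
\[I_n'=\big(1_{(0,\sigma]}\Pi_mF(\hat X_n)\big)\cdot S_n .\]
On the event $\sup_{t\le T}|E_n(t)|\le\alpha/2$, equation \eqref{corr} gives $|X_{n-}-\hat X_n|\le2\alpha$ on $(0,\sigma]$. Hence $\sup|I_n-I_n'|\le\beta\,O_P(1)$ on that event, where $O_P(1)$ does not depend on $\beta$.

The process $I_n'$ lies in a fixed finite-dimensional space and is bounded in probability. Its integrand is a bounded step process with at most $\nu_n$ steps, and it involves only a fixed finite set of coordinates of $S_n$. So the oscillation of $I_n'$ over any interval is at most a constant times $\nu_n$ times the oscillation of those coordinates over the same interval. By the modulus criterion for the Skorokhod topology, $I_n'$ is tight jointly with $X_n(0)$, $V_n$ and any finite set of coordinates of $S_n$.

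Outside an event of probability $\e+o(1)$, the process $X_n$ is within $\beta\,O_P(1)+o(1)$ of $X_n(0)+V_n+I_n'$ on $[0,T]$. The approximation principle now gives relative compactness of $\{(A_n,X_n)\}$.

\emph{Identification.} Along a convergent subsequence, $F(X_n)$ converges jointly with $(A_n,X_n)$, because $F$ is continuous. By Theorem \ref{KP} we may pass to the limit in \eqref{corr}. This gives \eqref{lim}.

\emph{Converse.} Use the drivers built from shrinking loops in the proof of Theorem \ref{main}. Uniformly in $t$,
\[V_n(t)=tN\sum_iw_i+o(1),\qquad\Gamma_n(t)=tN\gamma+o(1).\]
The vectors $N\sum w_i$ are bounded in the finite-dimensional space $\KK$, and the tensors $N\gamma$ are bounded in the nuclear norm. So every subsequence has a further subsequence along which $N\sum w_i\to v_\infty$ and $N\gamma\to\gamma_\infty$ coordinatewise. Since $G_0\in\cB_0$, also $NG_0\gamma\to G_0\gamma_\infty$.

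Along this subsequence $A_n$ converges and $X_n\to x_0$. Equation \eqref{lim} then says $v_\infty+G_0\gamma_\infty=0$. As $\sum w_i=-\sum f(x_i)a_i$, this means $Nd\to0$. Hence $d=o(c)$, and Lemma \ref{loop} applies.
\end{proof}

If \eqref{lim} determines the law of $(A,X)$, then the whole sequence converges. Compact containment is necessary for relative compactness, and the next theorem verifies it from the coefficients.

\begin{theorem}\label{compact}
Let $f:\KK\to\cL_0$ and $G:\KK\to\cB_0$ be continuous, satisfy \eqref{W}, and have at most linear growth. Let $(Y_n,Z_n,V_n)$ be admissible, with $\{X_n(0)\}$ tight and $\{V_n\}$ compactly contained. Then every sequence of solutions of \eqref{sde} is compactly contained in each of the following cases.

(i) $\dim\KK<\infty$.

(ii) On every bounded set, $f$ is Lipschitz, $G$ is uniformly continuous, and $F$ has relatively compact range.

(iii) $f$ and $G$ are Lipschitz on bounded sets, and $|Z_n|\to0$ ucp.
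\end{theorem}

\begin{proof}
In each case closed balls are regular, by Lemma \ref{reg}. Let $\sigma_R$ be the minimum of $T$ and the exit time of $X_n$ from the closed ball of radius $R$. By Lemma \ref{error}, $E_n\to0$ uniformly on $[0,\sigma_R]$ in probability.

\emph{Boundedness.} Given $\e>0$, choose $M$ such that $P(|X_n(0)|+\Var_T(V_n)>M-1)\le\e$ for all $n$. Let $\sigma'$ be the minimum of $\sigma_R$ and the first time at which $|X_n(0)|+|V_n|+|E_n|$ exceeds $M$. Put $I=(1_{(0,\sigma']}F(X_{n-}))\cdot S_n$.

By \eqref{corr} and linear growth, the integrand is at most a constant times $1+M+|I_-|$. Lemma \ref{adm}(d) gives $\sup|I|=(1+M)\,O_P(1)$, uniformly in $R$. For each $R$, outside an event of probability $\e+o(1)$, we have $\sigma'=\sigma_R$ and $|X_n|\le M+|I|$ on $[0,\sigma_R]$. Taking $R$ large shows that $\sup_{t\le T}|X_n(t)|=O_P(1)$. In particular, $E_n\to0$ ucp.

\emph{Cases (i) and (ii).} The sequence $\{F(X_{n-})\}$ is now compactly contained. Apply Lemma \ref{adm}(c) to \eqref{corr}.

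\emph{Case (iii).} Let $F_R$ be $F$ composed with the nearest-point projection onto the ball of radius $R$. It is bounded and Lipschitz. For $\alpha>0$ define recursively the Euler scheme
\[\bar X_n=X_n(0)+V_n+F_R(\check X_n)\cdot S_n,\qquad\check X_n=\bar X_n(\theta_k)\ \text{ on }(\theta_k,\theta_{k+1}],\]
where the $\theta_k$ are the $\alpha$-oscillation times of $\bar X_n$. These times cannot accumulate, because the right side is c\`adl\`ag when the integrand is set to zero after $\lim\theta_k$. Their number in $[0,T]$ is tight by Lemma \ref{ut}(b).

If $\{\bar X_n(\cdot\wedge\theta_k)\}$ is compactly contained, then so is $\{\bar X_n(\cdot\wedge\theta_{k+1})\}$, by Lemma \ref{adm}(c). By induction and the bound on the number of steps, $\{\bar X_n\}$ is compactly contained.

Stop at the minimum of $\sigma_R$ and the first time at which $|E_n|>\alpha$. Up to that time,
\[X_n-\bar X_n=E_n+I,\qquad I=\big(F_R(X_{n-})-F_R(\check X_n)\big)\cdot S_n,\]
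and the integrand is at most $\operatorname{Lip}(F_R)\,(2\alpha+|I_-|)$. Lemma \ref{adm}(d) gives $\sup|I|=\alpha\,O_P(1)$, uniformly in $\alpha$. Choose $R$ large, then $\alpha$ small, and apply the approximation principle.
\end{proof}

When $\dim\KK=\infty$ and $Z_n\to0$ only weakly, we obtain compact containment only under the compactness in (ii), as does the proof in \cite{G}.

\begin{example}[Scalar coefficients]\label{scalar}
Let $\HH=\KK=\R$ and let $f$ be continuous. Then \eqref{W} holds for some continuous $G$ if and only if $f^2\in C^1$, and in that case $G=\frac12(f^2)'$. The proof is in Appendix \ref{a2}. So the conclusion of Theorem \ref{limit} holds for $f(x)=|x|^\alpha$ exactly when $\alpha>1/2$. It fails for the Lipschitz function $f(x)=1+|x|$, whatever continuous $G$ is chosen.
\end{example}

\begin{example}[Polygonal approximation]
Let $U$ be a continuous $\HH$-valued semimartingale, and let $U_n$ be its linear interpolation on the grid $k/n$. Following \cite{KP91,G}, take $Y_n(t)=U((\lfloor nt\rfloor+1)/n)$ and $Z_n=U_n-Y_n$, with the filtration $\mathcal F_{(\lfloor nt\rfloor+1)/n}$. Then $|Z_n|\to0$ ucp. Integrals against $Y_n$ are integrals of elementary predictable processes against $U$, so $\{Y_n\}$ is UT.

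Let $D_k=U((k+1)/n)-U(k/n)$. Since $Z_{n-}$ vanishes at the grid points, each of $[Y_n,Y_n]_T$, $[Z_n,Z_n]_T$ and $\Var_T(H_n)$ is at most $\sum_{k\le nT}|D_k|^2$. These sums are tight. Moreover $\Gamma_n(j/n)=\frac12\sum_{k<j}D_k\ot D_k$, so $\Gamma=\frac12[U,U]^\ot$.

Now let $\KK=\R^d$. Suppose that $(f,G)$ satisfies \eqref{W} and has linear growth; for example, $f$ may be $C^1$ with a bounded derivative. Let $b$ be bounded and continuous, and let $X_n$ be any adapted solution of
\[\dot X_n=b(X_n)+f(X_n)\dot U_n,\qquad X_n(0)=x .\]
The drifts $V_n=\int b(X_n)\,dt$ are uniformly Lipschitz, hence tight. Theorems \ref{compact} and \ref{limit}, applied along subsequences, show that $\{X_n\}$ is relatively compact and that its limit points solve
\[dX=b(X)\,dt+f(X)\,dU+\tfrac12G(X)\,d[U,U]^\ot .\]
\end{example}

\begin{example}[Nemytskii operators]
Let $\KK=L^2(0,1)$, let $\Lambda:\HH\to L^\infty(0,1)$ be a compact linear operator, and let $\varphi\in C^1(\R)$ have a bounded derivative. Put
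\[f(x)h=(\varphi\circ x)\,\Lambda h,\qquad G(x)(h,u)=((\varphi\varphi')\circ x)\,\Lambda h\,\Lambda u .\]
In general $f$ is not Fr\'echet differentiable even when $\varphi$ is smooth, so Theorem \ref{old} does not apply. However, $f$ is Lipschitz, $G$ is continuous, both have linear growth, and \eqref{dir} holds by dominated convergence. Since $\|\Lambda-\Lambda P_m\|\to0$, the values lie in $\cL_0$ and $\cB_0$. By Lemma \ref{reg}(c), Theorem \ref{limit} applies. If $\varphi\varphi'$ is Lipschitz and $|Z_n|\to0$ ucp, Theorem \ref{compact}(iii) supplies compact containment.
\end{example}

\begin{example}[Compact containment is not automatic]
Let $\HH=\R$ and $\dim\KK=\infty$, and put $f(x)=|x|^{\alpha-1}x$ with $1/2<\alpha<1$. Then $G(x)=\alpha|x|^{2\alpha-2}x$. Away from the origin $f$ is smooth. The inequality $|f(y)-f(x)|\le c\,|y-x|(|x|+|y|)^{\alpha-1}$ gives
\[|f(x+f(x)u+w)-f(x)|\le c\big(|x|^{2\alpha-1}|u|+|w|^\alpha\big),\]
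so \eqref{W} also holds at the origin. Take $Y_n(t)=t$, $Z_n=0$, $V_n=0$ and $X_n(0)=k_n/n$, with $\{k_n\}$ orthonormal. Then
\[X_n(t)=\big((1-\alpha)t+n^{\alpha-1}\big)^{1/(1-\alpha)}k_n,\]
which is not compactly contained. So in infinite dimensions \eqref{W} and linear growth alone do not give relative compactness.
\end{example}

\appendix
\section{Appendix}

\subsection{Tensor covariation}\label{a1}
Let $S$ be a Hilbert space-valued semimartingale. Along partitions of $[0,t]$ with vanishing mesh, the sums $\sum\Delta S\ot\Delta S$ converge in probability to $[S,S]_t^\ot$ in the Hilbert--Schmidt norm. Their traces converge to $[S,S]_t=\operatorname{tr}[S,S]_t^\ot$; see \cite[Section 26]{Me}. For nonnegative operators, weak convergence together with convergence of the traces implies convergence in the nuclear norm.

Apply this to $S=(Z,U)$. The sums $\sum\Delta Z\ot\Delta U$ then converge to $[Z,U]_t^\ot$ in the nuclear norm, and the nuclear variation of $[Z,U]^\ot$ is at most $[S,S]=[Z,Z]+[U,U]$. Formula \eqref{parts} follows by passing to the limit in its discrete version.

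\subsection{Proof of the criterion in Example \ref{scalar}}\label{a2}
Assume \eqref{W}. Where $f\ne0$, Remark \ref{nondeg} shows that $f$ is $C^1$ and $(f^2)'=2G$. If $f(x_0)=0$, then $G(x_0)=0$ by \eqref{dir}, and $f(x_0+w)^2=o(|w|)$ by \eqref{W}. So $(f^2)'=2G$ everywhere, and $f^2\in C^1$.

Conversely, let $f^2\in C^1$ and $G=\frac12(f^2)'$. Near a point where $f\ne0$, the function $f$ is $C^1$ and \eqref{W} holds. Let $f(x_0)=0$, so that $G(x_0)=0$. Choose an interval around $x_0$ on which $|(f^2)'|\le\e$. For $x$ and $y=x+f(x)u+w$ in this interval, put $\mu=|f(y)-f(x)|$. We claim that
\[\mu\,\big(|f(x)|+|f(y)|\big)\le2\e|y-x| .\]
If $f(x)f(y)\ge0$, the left side equals $|f(y)^2-f(x)^2|$, and the claim is clear. Otherwise $f$ vanishes between $x$ and $y$. Then $f(x)^2+f(y)^2\le\e|y-x|$, which again gives the claim.

Now $|y-x|\le|f(x)||u|+|w|$ and $\mu\le|f(x)|+|f(y)|$. So if $\mu>0$, the claim gives $\mu\le2\e|u|+2\e|w|/\mu$. Hence $\mu\le2\e|u|+(2\e|w|)^{1/2}$, which is \eqref{W} at $x_0$.

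\end{document}
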